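\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Ts}{T^{*}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
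\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Exact criteria for instantaneous complete blow-up\\
in the doubly critical semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Torebek showed that some nonnegative $L^1$ data for $u_t-\Delta u=u^{1+2/d}$ blow up instantaneously and completely, which answers Open Problem~5 of Brezis and Cazenave. We identify these data by an explicit recursion on the masses of balls. For every datum in $\R^d$, and every datum supported away from the boundary of a domain, instantaneous blow-up occurs if and only if the recursion diverges. No constant is lost and no threshold case is excluded. In $\R^d$ the recursion gives the lifespan of every nonnegative Radon measure up to a factor depending only on $d$. In bounded Lipschitz domains it characterises all nonnegative $L^1$ data that are solvable in the class of Brezis and Cazenave. As a consequence, these properties are invariant under bi-Lipschitz transport of the initial mass. We also prove that the two formulations of Open Problem~5 are equivalent in every domain.
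\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\Omega\subset\R^d$, $d\ge1$, be a domain, possibly irregular or unbounded. Put $\delta(x):=\operatorname{dist}(x,\R^d\setminus\Omega)$, with $\delta\equiv\infty$ if $\Omega=\R^d$. We study
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=u^p&\text{in }(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=\mu,
\end{cases}
\qquad p=1+q,\quad q=\frac2d .
\end{equation}
A \emph{datum} $\mu$ is a nonnegative Radon measure on $\R^d$ carried by $\Omega$. A function $0\le u_0\in L^1(\Omega)$ is identified with $u_0\dd x$. We call $\mu$ \emph{interior} if $\inf_{\supp\mu}\delta>0$; in $\R^d$ all data are interior. The Dirichlet heat semigroup is denoted by $S(t)$.

\begin{definition}
An \emph{integral solution} on $(0,T)$ is a measurable function $u\ge0$, finite a.e., such that
\begin{equation}\label{int}
u(t)=S(t)\mu+\int_0^tS(t-\sigma)u(\sigma)^p\dd\sigma
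\quad\text{a.e. in }(0,T)\times\Omega .
\end{equation}
Let $\Ts(\mu)\in[0,\infty]$ be the supremum of the times $T$ for which one exists. A \emph{Brezis--Cazenave solution} is a function $u\ge0$ that, for some $T>0$, belongs to $C([0,T];L^1)\cap L^\infty_{\rm loc}((0,T];L^\infty)$ and satisfies \eqref{int} for each $t\in[0,T]$.
\end{definition}

For bounded data, $\Tmax$ is the maximal existence time of the bounded solution. For $0\le u_0\in L^1(\Omega)$, let $U_n$ be the global solution obtained by replacing $u^p$ with $\min\{u^p,n\}$. Consider the properties
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Tmax(\min\{u_0,n\})\to0$;
\item $U_n(t,x)\to\infty$ at every point of $(0,\infty)\times\Omega$;
\item $\Ts(u_0)=0$.
\end{enumerate}
Open Problem~5 of \cite{BC96} asks whether (i) or (ii) can occur. Torebek \cite[Theorem~A]{T} proved that both do. In smooth bounded domains he showed that (ii)$\Leftrightarrow$(iii)$\Rightarrow$(i), and that (i) implies (iii) for $\kappa u_0$ whenever $\kappa>1$. He obtained the full equivalence under a complete blow-up hypothesis, which holds in convex domains. On each ray of data there is thus a threshold
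\[
\kappa_*(u_0):=\sup\{\kappa\ge0:\ \Ts(\kappa u_0)>0\}.
\]
Hisa \cite{Hi} has since computed it in $\R^d$ for the singularity $|x|^{-d}(\log\frac1{|x|})^{-1-d/2}$, and shown that for this datum a solution exists at $\kappa=\kappa_*$. Our aim is to decide (i)--(iii) for data of arbitrary shape.

Put
\begin{equation}\label{ab}
a:=\frac1{4\pi p^{d/2}},\qquad
b:=pa^2\int_0^{4/(d+2)^2}\frac{(1-z)^{-d/2}-1}{z}\dd z,\qquad
\beta:=b+\frac{pa^2}2,
\end{equation}
\[
\Theta(M):=1+aM^{q}+\beta M^{2q},\qquad t_j:=e^{-j},\qquad r_j:=e^{-j/2}\qquad(j\in\Z).
\]
For example, $a=1/(8\pi)$ and $b=2a^2\log\frac43$ when $d=2$.

\begin{definition}[Mass recursion]
For $n\in\Z$ let $\mu^n_n:=\mu$ and
\begin{equation}\label{rec}
\dd\mu^n_{j-1}(x):=\Theta\big(\mu^n_j(B(x,r_j))\big)\dd\mu^n_j(x)\qquad(j\le n).
\end{equation}
Then $\mu^n_k=W^n_k\mu$, where $W_k^n$ is the product of the factors in \eqref{rec}. As $n\to\infty$, $W^n_k$ increases to a function $W_k$ with values in $[1,\infty]$. We write
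\[
\mu_k=\cM_k\mu:=W_k\mu,\qquad X_k(\mu):=\sup_{x\in\R^d}\mu_k(B(x,r_k)),\qquad
\cT(\mu):=\sup\{t_k:\ X_k(\mu)\le1\},
\]
with $\sup\emptyset:=0$. The \emph{mass defect} of $0\le u_0\in L^1(\Omega)$ is
\[
\cD(u_0):=\limsup_{k\to\infty}\int_{\Omega_k}(W_k-1)\,u_0\dd x,\qquad \Omega_k:=\{\delta>3r_k\}.
\]
\end{definition}

We add a fourth property, which refers only to distances and masses:
\begin{enumerate}[label=\textnormal{(\roman*)},start=4]
\item $X_k(u_0)=\infty$ for every $k\in\Z$.
\end{enumerate}

\subsection{Main results}

\begin{maintheorem}[The data of Open Problem~5]\label{A}
Let $\Omega$ be any domain and $0\le u_0\in L^1(\Omega)$.
\begin{enumerate}
\item $\lim_n\Tmax(\min\{u_0,n\})=\Ts(u_0)$, and \textnormal{(i)--(iii)} are equivalent.
\item If $u_0$ is interior, in particular if $\Omega=\R^d$, then \textnormal{(i)--(iv)} are equivalent.
\item If $\Omega$ is bounded and Lipschitz, or $\Omega=\R^d$, then for every $u_0$
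\[
\kappa_*(u_0)=\sup\{\kappa\ge0:\ \cD(\kappa u_0)=0\}.
\]
\end{enumerate}
\end{maintheorem}

Part (b) comes from a quantitative statement about measures.

\begin{maintheorem}[Lifespan]\label{B}
There is $C=C(d)$ such that, for every domain and every interior datum $\mu$, with $\delta_0:=\inf_{\supp\mu}\delta$,
\[
\Ts(\mu)\ge C^{-1}\cT(\mu),\qquad \min\{\Ts(\mu),\delta_0^2\}\le C\,\cT(\mu).
\]
In particular, $C^{-1}\cT(\mu)\le\Ts(\mu)\le C\cT(\mu)$ for all nonnegative Radon measures when $\Omega=\R^d$.
\end{maintheorem}

For the class of solutions used in \cite{BC96}, there is an exact criterion with no restriction on the datum.

\begin{maintheorem}[The Brezis--Cazenave class]\label{C}
Let $\Omega$ be bounded and Lipschitz, or $\Omega=\R^d$, and let $0\le u_0\in L^1(\Omega)$. Then \eqref{P} has a Brezis--Cazenave solution if and only if $\cD(u_0)=0$. Moreover, there is $\eps_\Omega>0$ such that $\cD(u_0)\le\eps_\Omega$ implies $\Ts(u_0)>0$.
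\end{maintheorem}

Neither the constants in $\Theta$ nor the word ``interior'' in Theorem~\ref{A}(b) can be changed. We write $\Phi_\#\mu$ for the image of $\mu$ under a map $\Phi$.

\begin{maintheorem}[Optimality]\label{D}
\leavevmode
\begin{enumerate}
\item If $(a,\beta)$ is replaced in $\Theta$ by any other pair of positive numbers, then in every domain Theorem~\ref{A}(b) fails for some compactly supported datum.
\item For every bounded Lipschitz domain there are $0\le u_0\in L^1(\Omega)$ and a bi-Lipschitz homeomorphism $\Phi$ of $\R^d$ with $\Phi(\Omega)=\Omega$ such that
\[
\Ts(u_0)>0,\qquad \cD(u_0)>0,\qquad \Ts(\Phi_\#u_0)=0 .
\]
This $u_0$ satisfies \textnormal{(iv)}.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}[Invariance and point singularities]\label{E}
\leavevmode
\begin{enumerate}
\item Let $\mu,\mu'$ be interior data in domains $\Omega,\Omega'$, with $\mu'\ge\Phi_\#\mu$ for a Lipschitz map $\Phi:\R^d\to\R^d$. If $\Ts(\mu)=0$, then $\Ts(\mu')=0$.
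\item Let $\Phi$ be a bi-Lipschitz homeomorphism of $\R^d$, and let $\Omega$ and $\Phi(\Omega)$ be as in Theorem~\ref{C}. Then $u_0$ has a Brezis--Cazenave solution in $\Omega$ if and only if $\Phi_\#u_0$ has one in $\Phi(\Omega)$.
\item Let $0\le u_0\in L^1(\Omega)$ have compact support in $\Omega$ and satisfy $u_0(x)\le C|x|^{-d}\int_{B(0,|x|)}u_0$ for some $C$, as radially nonincreasing functions do. Put $m_j:=\int_{B(0,r_j)}u_0$. Then $\Ts(u_0)>0$ if and only if there are numbers $M_j\in[0,\infty)$ with
\begin{equation}\label{scalar}
M_{j-1}\ge M_j\Theta(M_j)+m_{j-1}-m_j\qquad\text{for all large }j.
\end{equation}
\end{enumerate}
\end{maincorollary}

\subsection{Comments on the main results}

\begin{remark}[On exactness]
Theorems~\ref{A}(b) and~\ref{C} also decide the threshold datum $\kappa_*u_0$. If that datum is interior and solvable, then multiplying it by any $\kappa>1$ destroys solvability. By Corollary~\ref{E}(a), moving its mass to another interior datum by a bi-Lipschitz map does not, however large the distortion.
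\end{remark}

\begin{remark}[On the boundary]
For data that are not interior, our criteria can leave (iii) undecided at the single value $\kappa=\kappa_*$. Theorem~\ref{D}(b) shows that no bi-Lipschitz invariant condition characterises (iii) for such data. Together with Theorem~\ref{C}, it also shows that nonexistence in the Brezis--Cazenave class is strictly weaker than (iii), a possibility noted in \cite{T}.

Some assumption on $\Omega$ is needed in Theorem~\ref{C}. For $d\ge2$, removing a point from $\Omega$ leaves $S(t)$ unchanged, but hides a radial singularity at that point from $\cD$.
\end{remark}

\subsection{Relation to the literature}

\emph{Solvability.} Baras and Pierre \cite{BP85} characterised solvability by duality, through an inequality to be checked on all test functions. Descriptions by capacities or weighted inequalities, as in \cite{KV99} and, for $p>1+2/d$, in \cite{DP}, hold up to a constant factor in the datum. At $p=1+2/d$, explicit necessary conditions and sufficient conditions are due to Hisa and Ishige \cite{HI18,HI24} and Miyamoto \cite{Mi21}; see also \cite[Theorems~C and~D]{T}.

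The closest result is that of Hisa \cite{Hi}, which also covers fractional diffusion and in which the constant $a$ already appears. His datum has $m_j=cj^{-d/2}$. As a consistency check, substituting $M_j=yj^{-d/2}$ in \eqref{scalar} gives $c\le y-qay^p$ to leading order, and maximising in $y$ gives his coefficient.

\emph{Lifespan.} The estimates of Lee and Ni \cite{LN92} for small data, and \cite[Theorem~C]{T}, control $\log\Ts$ up to a constant factor. Theorem~\ref{B} controls $\Ts$ itself, uniformly over all data.

\emph{Complete blow-up.} In smooth bounded domains, Theorem~\ref{A}(a) also follows from \cite{T} and known results on complete blow-up \cite{BCo87}, \cite[Section~27]{QS19}, and we claim no novelty for that case. Our proof for general domains combines a parabolic form of a transformation of Brezis and Cabr\'e \cite{BCa98} (compare \cite[Lemma~3.1]{T}) with the energy argument of \cite{Le73,CL84}.

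\subsection{Strategy of the proofs}

\emph{1. One Gaussian.} In the time $s=\log t$, the mass of a small, nearly Gaussian solution obeys $M'=aM^{1+q}+bM^{1+2q}+\cdots$. Reductions of this kind are familiar from renormalisation methods \cite{BKL94}. The map $M\mapsto M\Theta(M)$ is the time-one map of this equation to second order.

\emph{2. Superposition.} We attach an approximate profile to every point of $\supp\mu$ and weight it as in \eqref{rec}. The nonlinearity is additive over this superposition up to an error proportional to a quantity $\chi$, which measures how far the nearby mass is from a point mass.

\emph{3. Absorbing the error.} The same $\chi$ is the excess growth rate of the local mass, because a ball of radius $\sqrt t$ collects mass as it expands. A correction of the profile, which amounts to a bounded shift of $s$, therefore absorbs the error with either sign. This gives a subsolution and a supersolution from the same recursion. Only a constant factor in time is lost, and none in the datum.

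\section{Preliminaries}

\subsection{Notation and constants}

Unless stated otherwise, $c,C>0$ and the constants in $O(\cdot)$ depend only on $d$. The kernel $G(t,x,y)$ of $S(t)$ is positive and continuous. It is the increasing limit of the kernels of smooth bounded subdomains. We put $\Gamma(\xi):=(4\pi)^{-d/2}e^{-|\xi|^2/4}$, so that $a=\int\Gamma^p$. The zero datum is trivial and is excluded in the proofs.

\subsection{The minimal solution}

The Picard iterates for \eqref{int}, starting from $0$, increase to a function $U=U[\mu]$ that satisfies \eqref{int} at every point. It is nondecreasing in $\mu$ and $\Omega$. It lies a.e.\ below every \emph{supersolution}, meaning a function $v\ge0$ that satisfies \eqref{int} with $\ge$. Thus a supersolution that is finite a.e.\ on $(0,T)$ gives $\Ts\ge T$.

By the semigroup property, $U(\tau+\cdot)$ satisfies \eqref{int} with datum $U(\tau)$. Since $G>0$, finiteness of $U$ at one point $(t,x)$ implies $U(\tau)\in L^1_{\rm loc}$ for $\tau<t$. Hence
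\begin{equation}\label{noreturn}
U(t)\in L^1_{\rm loc}(\Omega)\quad(0<t<\Ts),\qquad U(t)\equiv\infty\quad(t>\Ts).
\end{equation}
For $L^1$ data, $U_n\le U$ by Picard iteration, and $\lim U_n$ satisfies \eqref{int} by monotone convergence. So $U_n\uparrow U$, and (ii)$\Leftrightarrow$(iii). This is the argument of \cite[Theorem~B(a)]{T}, which uses no property of $\partial\Omega$.

For bounded data $w_0$, $U$ is the bounded solution on $(0,\Tmax)$, and Weissler's bound holds (\cite{We81}, \cite[Lemma~2.1]{T}):
\begin{equation}\label{weissler}
S(t)w_0\le(qt)^{-1/q}\qquad(0<t<\Tmax(w_0)).
\end{equation}
Its proof needs only Jensen's inequality and the semigroup property.

Next, let $v\ge0$ be continuous on $[\tau,t]\times\Omega$ and satisfy $v_t-\Delta v\ge f-F$ classically except at finitely many times. Here $f\ge0$ is locally bounded and $F\ge0$ is bounded. The maximum principle on subdomains exhausting $\Omega$ gives
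\begin{equation}\label{mp}
v(t)+\int_\tau^tS(t-\sigma)F\dd\sigma\ge S(t-\tau)v(\tau)+\int_\tau^tS(t-\sigma)f\dd\sigma .
\end{equation}

We also use the concentration estimate \cite[Theorem~C]{T}; see \cite{HI18,HI24} for earlier versions. If \eqref{P} in the ball $B(y,R)$, with an integrable datum $f$, has an integral solution on $(0,R^2)$, then
\[
\int_{B(y,\varrho)}f\le C\Big(\log\frac{R^2}{C\varrho^2}\Big)^{-d/2}\qquad(C\varrho^2<R^2).
\]
Taking $f=U(t_j)$ and $R^2=T/4$, with $U(t_j+\cdot)$ as a supersolution, we obtain the following.

\begin{lemma}\label{small}
For each $\eta>0$ there is $L=L(d,\eta)$ such that $\int_{B(y,r_j)}U(t_j)\le\eta$ whenever $T<\infty$, $T\le\min\{\Ts(\mu),\delta(y)^2\}$ and $t_j\le e^{-L}T$.
\end{lemma}

\subsection{The mass recursion}

\begin{lemma}\label{recl}
\leavevmode
\begin{enumerate}
\item $W_k$ is nondecreasing in $\mu$ and nonincreasing in $k$. The value $W_k(x)$ depends only on $\mu|_{B(x,2r_k)}$, and $W_k(x)=\prod_{j>k}\Theta(\mu_j(B(x,r_j)))$.
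\item $X_{k-1}\le CX_k\Theta(X_k)$, and $X_j\le C(X_k/(j-k))^{1/p}$ for $j>k$. In particular, $\cT(\mu)=0$ if and only if $X_k=\infty$ for all $k$.
\item If $\mu\le Mr_k^{-d}\dd x$ on $B(x,2r_k)$ and $M\le c$, then $W_k(x)\le1+CM^q\le2$.
\item If $\Phi$ is $e^{L/2}$-Lipschitz, $L\in\Z$, and $\Phi_\#\mu$ is Radon, then $\Phi_\#\cM_{k+L}\mu\le\cM_k\Phi_\#\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each step of \eqref{rec} preserves order and increases the measure. This also gives the monotonicity in $n$. Locality follows from $\sum_{j>k}r_j<2r_k$. The product formula follows by monotone convergence after taking logarithms.

(b) The first inequality follows by covering. For the second, let $B$ be a ball of radius $r_j/2$ and $M:=\mu_j(B)$. Each step from $j$ down to $k$ multiplies the measure on $B$ by at least $\Theta(M)$. Thus $X_k\ge M\Theta(M)^{j-k}\ge a(j-k)M^p$, and we conclude by covering.

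(c) By locality we may assume the bound on all of $\R^d$. Let $i\ge k$, and suppose that $W^n_j\le2$ for $j>i$. Then $\mu^n_j(B(y,r_j))^q\le CM^qe^{k-j}$ for these $j$ and all $y$, so $W_i^n\le\exp(CM^q)\le2$. Use downward induction.

(d) Since $\Phi(B(x,r_{j+L}))\subset B(\Phi x,r_j)$, downward induction gives $W^{n+L}_{j+L}[\mu](x)\le W^n_j[\Phi_\#\mu](\Phi x)$.
\end{proof}

\section{Proof of Theorem~\ref{A}(a)}

\begin{lemma}[Concave transformation]\label{concave}
Let $0\le u_0\in L^1(\Omega)$ and $0<\lambda<1$. Then
\[
U[\lambda u_0](t)\le(\lambda^{-q}-1)^{-1/q}S(t)u_0\qquad(0<t<\Ts(u_0)).
\]
\end{lemma}

\begin{proof}
The function $\Psi(h,u):=(u^{-q}+(\lambda^{-q}-1)h^{-q})^{-1/q}$ is smooth, concave and Lipschitz on $(0,\infty)^2$. It satisfies $\Psi(h,h)=\lambda h$ and $u^p\Psi_u=\Psi^p$. With $h:=S(t)u_0$, concavity gives
\[
(\partial_t-\Delta)\Psi(h,U_n)\ge\Psi_u(h,U_n)\min\{U_n^p,n\}.
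\]
Also $\Psi(h,U_n)\to\lambda u_0$ in $L^1$ as $t\downarrow0$. Apply \eqref{mp}, let $\tau\downarrow0$, and then let $n\to\infty$. Since $U=U[u_0]$ is finite a.e.\ before $\Ts(u_0)$, Fatou's lemma shows that $\Psi(h,U)$ is a supersolution there, at every point, with datum $\lambda u_0$. It is at most $(\lambda^{-q}-1)^{-1/q}h$.
\end{proof}

\begin{lemma}\label{CB}
If $0\le w_0\in L^1(\Omega)\cap L^\infty(\Omega)$, then $\Ts(w_0)=\Tmax(w_0)$.
\end{lemma}

\begin{proof}
Clearly $\Ts\ge\Tmax$. Suppose that $\Tmax<T<\Ts$. Let $w:=U[w_0]$, $\tau:=\Tmax/2$ and $v:=U[\lambda w_0]$ with $0<\lambda<1$. In this proof $C$ denotes constants independent of $\lambda$.

By Lemma~\ref{concave}, $v$ is bounded in $L^1\cap L^\infty$ on $(0,T]$. By maximal regularity in $L^2$, the energy $J:=\frac12\|\nabla v\|_2^2-\frac1{p+1}\int v^{p+1}$ satisfies $J'=-\|v_t\|_2^2$ on $[\tau,T]$. Since $v\le w$ and $\|\nabla S(t)\|_{2\to2}\le t^{-1/2}$, we have $\|v(\tau)\|_{H^1}\le C$. For $Y(t):=1+\int_\tau^t\|v\|_2^2$ it follows that
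\[
Y''=-2(p+1)J+q\|\nabla v\|_2^2\ge2(p+1)\int_\tau^t\|v_t\|_2^2-C,
\qquad (Y'-Y'(\tau))^2\le4Y\int_\tau^t\|v_t\|_2^2 .
\]
Hence $Z:=Y'/Y$ satisfies
\[
Z'\ge\tfrac{p+1}2\big(Z-Y'(\tau)/Y\big)^2-Z^2-C\ge\tfrac q4Z^2-C .
\]
As $Z$ is finite on $[\tau,T]$, this forces $Z\le C$ on $[\tau,\Tmax]$. So $Y\le C$ and $\|v\|_2^2=Y'\le C$ there. Letting $\lambda\uparrow1$ gives $\|w(t)\|_2\le C$ on $[\tau,\Tmax)$. Finally,
\[
\|S(\sigma)w^p\|_\infty\le\sigma^{-1/2}\|w^p\|_d\le\sigma^{-1/2}\|w\|_2^{q}\|w\|_\infty .
\]
The singular Gronwall inequality now shows that $w$ is bounded up to $\Tmax$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}\textnormal{(a)}]
Let $T_\infty$ be the limit of the nonincreasing sequence $\Tmax(\min\{u_0,n\})$. Lemma~\ref{CB} and the monotonicity of $\Ts$ give $T_\infty\ge\Ts(u_0)$. For the converse we follow \cite{T}. The solutions $w_n$ with data $\min\{u_0,n\}$ increase to $U$. By \eqref{weissler}, $S(\tau)w_n(t)\le(q\tau)^{-1/q}$ when $t+\tau<T_\infty$. Thus $U(t)\in L^1_{\rm loc}$ for $t<T_\infty$, and $T_\infty\le\Ts(u_0)$. This proves (i)$\Leftrightarrow$(iii), and (ii)$\Leftrightarrow$(iii) was shown after \eqref{noreturn}.
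\end{proof}

\section{Subsolutions and supersolutions}

From now on $s:=\log t$ and $r:=\sqrt t$.

\subsection{Flows of measures}

For $0\le\tau\le1$ put
\[
\theta_\tau(g):=1+\tau ag+\big(\tau b+\tfrac12\tau^2pa^2\big)g^2,
\]
so that $\theta_0=1$ and $\theta_1(M^q)=\Theta(M)$.

\begin{definition}
Let $0<\eps\le1$. An \emph{$\eps$-flow} is a family $\nu_s=w(s,\cdot)\mu$, on an interval with endpoints in $\Z\cup\{-\infty\}$, with the following properties. The weight $w>0$ is continuous in $s$ and $C^1$ between consecutive integers. With $\rho:=\partial_s\log w$,
\begin{equation}\label{flow}
|\rho|\le\eps,\qquad \nu_s(B(x,r))^q\le\eps\quad(x\in\R^d).
\end{equation}
A point $(s,y)$ with $-j<s<-j+1$ is \emph{regular} if
\begin{equation}\label{reg}
w(\tau-j,z)=w(-j,z)\,\theta_\tau\big(\nu_{-j}(B(z,r_j))^q\big)
\qquad(0\le\tau\le1,\ z\in B(y,r_j/2)).
\end{equation}
We ignore $\mu$-null sets throughout.
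\end{definition}

Formula \eqref{reg} interpolates the sequence $\nu_{-j}=\mu_j$, or $\nu_{-j}=\mu^n_j$. If these measures give mass at most $\eta\le c$ to all balls of radius $r_j$, the interpolation is a $C\eta^q$-flow, and all its points with $s\notin\Z$ are regular.

Let
\[
\omega(z):=(1+|z|)^{-d-1},\qquad
\ell(z):=-\tfrac12z\cdot\nabla\omega(z)=\frac{d+1}2\,\frac{|z|}{1+|z|}\,\omega(z).
\]
For an $\eps$-flow we define the following functions of $(s,y)$:
\[
m:=\int\omega\Big(\frac{z-y}r\Big)\dd\nu_s(z),\qquad
\chi:=\frac1m\int\ell\Big(\frac{z-y}r\Big)\dd\nu_s(z),\qquad
\gamma:=m^q,\qquad E:=\gamma\chi+\gamma^3 .
\]
By \eqref{flow} and the bounds $\ell+|\nabla\omega|\le C\omega$ and $|z\cdot\nabla\ell|\le C\ell$,
\begin{equation}\label{basic}
\gamma\le C\eps,\qquad\chi\le C,\qquad r|\nabla_y\gamma|+|\partial_s\gamma|\le C\gamma,\qquad|\partial_sE|\le CE .
\end{equation}

\begin{lemma}[Growth rates]\label{rates}
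Let $f(\gamma):=a\gamma+b\gamma^2$. At regular points,
\[
\rho=f(\gamma)+O(E),\qquad \partial_s\gamma=q\gamma f(\gamma)+q\gamma\chi+O(\eps E).
\]
\end{lemma}

\begin{proof}
Write $s=\tau-j$ and $B':=B(y,r_j/2)$. The quantities $m,\chi,\gamma,E$ are taken at $(s,y)$, and $\omega,\ell$ are evaluated at $(\cdot-y)/r$. The measures $\nu_s$ and $\nu_{-j}$ agree up to a factor $e^{\pm\eps}$. So $m_0:=\int\omega\dd\nu_{-j}$ is comparable to $m$, and $g:=m_0^q$ is comparable to $\gamma$. Since $\omega\le C\ell$ outside $B'$,
\begin{equation}\label{tail}
\int_{\R^d\setminus B'}\omega\dd\nu_s\le Cm\chi .
\end{equation}

Let $z\in B'$. Then $B'\subset B(z,r_j)\subset B(y,3r_j/2)$, so $|\one_{B(z,r_j)}-\omega|\le C\ell$ everywhere. Hence $\nu_{-j}(B(z,r_j))=m_0(1+O(\chi))$. As $|x^q-1|\le C|x-1|$ for $x$ in a bounded subset of $[0,\infty)$, we get $\nu_{-j}(B(z,r_j))^q=g+O(\gamma\chi)$. By \eqref{reg},
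\[
\frac{w(s,z)}{w(-j,z)}=\theta_\tau(g)+O(\gamma\chi),\qquad
\rho(s,z)=\frac{\partial_\tau\theta_\tau(g)}{\theta_\tau(g)}+O(\gamma\chi)
=ag+(b+\tau qa^2)g^2+O(E).
\]
The first relation and \eqref{tail} give $m=m_0(\theta_\tau(g)+O(\chi))$, and so $\gamma=g+\tau qag^2+O(E)$. The second relation then becomes $\rho(s,z)=f(\gamma)+O(E)$ for all $z\in B'$, in particular for $z=y$.

Using \eqref{tail} again, with $|\rho|+f(\gamma)\le C\eps$, we find
\[
\partial_sm=m\chi+\int\omega\rho\dd\nu_s=m\big(\chi+f(\gamma)+O(\eps\chi+E)\big).
\]
Multiply by $qm^{q-1}$ and use $\gamma\le C\eps$.
\end{proof}

For a function $V(s,y,\xi)$ we define the superposition
\[
[V](t,x):=t^{-d/2}\int V\Big(s,y,\frac{x-y}r\Big)\dd\nu_s(y).
\]
With $\cL:=\Delta_\xi+\frac12\xi\cdot\nabla_\xi+\frac d2$, we have
\begin{equation}\label{heat}
(\partial_t-\Delta)[V]=t^{-1}\big[(\rho+\partial_s-\cL)V\big]\qquad(s\notin\Z).
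\end{equation}
All profiles below decay exponentially in $\xi$ together with their derivatives, so \eqref{flow} justifies the differentiation.

Let $Q(\xi):=e^{-\langle\xi\rangle}+C_0\Gamma(\xi)$, where $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. We have $\cL\Gamma=0$ and $-\cL e^{-\langle\xi\rangle}\ge(\frac12|\xi|-C)e^{-\langle\xi\rangle}$. We can therefore fix $C_0$ so that
\begin{equation}\label{Q}
-\cL Q\ge-\tfrac14Q,\qquad -\cL Q\ge\Lambda Q-C_\Lambda\Gamma\quad\text{for every }\Lambda>0 .
\end{equation}
By \eqref{flow}, $t[Q]^q\le C\eps$.

\begin{lemma}[Almost additivity]\label{add}
Let $r=1$. Let $\pi:\R^d\to\R$ be $C_1$-Lipschitz, with $|\pi(y)|\le C_1e^{-|y|^2/8}$. Then
\[
\Big|\Big(\int\pi\dd\nu_s\Big)_+^p-\int\gamma\,\pi_+^p\dd\nu_s\Big|
\le C(d,C_1)\int_{\{\pi\ne0\}}\gamma\chi\,Q\dd\nu_s .
\]
\end{lemma}

\begin{proof}
We have
\[
|\pi(z)-\omega(z-y)\pi(y)|\le C(1+|y|)^{d+1}\ell(z-y).
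\]
For $|z-y|\le1$ this follows from the Lipschitz bound. Otherwise it follows from $|\pi(z)|\le C\omega(z)\le C(1+|y|)^{d+1}\omega(z-y)$. Integrating in $z$, we see that $A(y):=m(y)^{-1}\int\pi\dd\nu_s$ satisfies
\[
|A(y)-\pi(y)|\le C(1+|y|)^{d+1}\chi(y).
\]
The difference to be estimated equals $\int\gamma\pi(A_+^q-\pi_+^q)\dd\nu_s$. If $q\le1$, then $|\pi||A_+^q-\pi_+^q|\le|\pi|^q|A-\pi|$. In the remaining case $q=2$, the left side is at most $|\pi|(2|\pi|+|A-\pi|)|A-\pi|$. In both cases it is at most $C\chi Q$, by the Gaussian decay of $\pi$ and the bound $\chi\le C$.
\end{proof}

\subsection{The profiles}

Let $\cA:=\Delta-\frac12\xi\cdot\nabla$, so that $\cL(\Gamma h)=\Gamma\cA h$. Let $\mathcal P$ be the class of smooth functions whose derivatives of all orders have at most polynomial growth. Mehler's formula reads
\[
e^{\sigma\cA}h(\xi)=\int h\big(e^{-\sigma/2}\xi+\sqrt{1-e^{-\sigma}}\,z\big)\Gamma(z)\dd z .
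\]
It shows that, for $h\in\mathcal P$ with $\int h\Gamma=0$, the function $\int_0^\infty e^{\sigma\cA}h\dd\sigma$ belongs to $\mathcal P$ and is mapped to $h$ by $-\cA$.

Define $\psi$ in this way from $h=\Gamma^q-a$. Each $e^{\sigma\cA}\Gamma^q$ is a centred Gaussian, so $\psi\le\psi(0)$. A Gaussian integration gives
\[
\int\Gamma^q\,(e^{\sigma\cA}\Gamma^q)\,\Gamma=(4\pi)^{-2}(p^2-q^2e^{-\sigma})^{-d/2}.
\]
Since $q/p=2/(d+2)$, the substitution $z=(q/p)^2e^{-\sigma}$ in \eqref{ab} yields $b=p\int(\Gamma^q-a)\psi\Gamma$. For each $H\in\R$ we can therefore choose $\psi_H\in\mathcal P$ so that
\begin{equation}\label{psi}
-\cA\psi=\Gamma^q-a,\qquad-\cA\psi_H=p(\Gamma^q-a)(\psi+H)-b .
\end{equation}
For $H,K\in\R$ put
\[
P_{H,K}(\gamma,\xi):=\Gamma\big(1+\gamma(\psi+H)+\gamma^2(\psi_H+K)+\gamma^3pK\psi\big).
\]
We claim that $P=P_{H,K}$ satisfies, for $0\le\gamma\le1$,
\begin{equation}\label{resid}
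f(\gamma)(P+q\gamma\partial_\gamma P)-\cL P-\gamma P_+^p
=\gamma^3\big(qaK\Gamma+O_H(Q)\big)+O_{H,K}(\gamma^4Q),
\end{equation}
where subscripts indicate further dependence of the constants.

To see this, use $(1+z)_+^p=1+pz+\frac12pqz^2+O(|z|^3)$, which holds on all of $\R$ because $p\le3$. After division by $\Gamma$, the coefficients of $\gamma$ and $\gamma^2$ on the left of \eqref{resid} are
\[
a-\cA\psi-\Gamma^q\qquad\text{and}\qquad b+pa(\psi+H)-\cA\psi_H-p\Gamma^q(\psi+H).
\]
Both vanish by \eqref{psi}. The part of the coefficient of $\gamma^3$ that involves $K$ is
\[
K\big((1+2q)a-p\cA\psi-p\Gamma^q\big)=qaK .
\]
All other coefficients have polynomial growth, which proves \eqref{resid}.

Fix a smooth function $\zeta_0$ with values in $[0,1]$, equal to $0$ on $[0,6]$ and to $1$ on $[7,\infty]$.

\begin{proposition}\label{barrier}
There are $H,K,\eps_0>0$, depending only on $d$, such that for every $\eps_0$-flow the functions $V^\pm:=P_{\pm H,\pm K}(\gamma,\xi)\pm EQ(\xi)$ have the following properties.
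\begin{enumerate}
\item $V^+\ge0$, $V^-\le\Gamma$ and $|V^\pm-\Gamma|\le C\gamma Q$.
\item If all points with $s\notin\Z$ are regular, then for $s\notin\Z$
\[
(\partial_t-\Delta)[V^+]\ge[V^+]^p,\qquad(\partial_t-\Delta)[V^-]\le[V^-]_+^p .
\]
\item Let $\zeta:=\zeta_0(\delta(y)/r)$. If all points with $s\notin\Z$ and $\delta(y)\ge6r$ are regular, then for $s\notin\Z$
\[
(\partial_t-\Delta)[\zeta V^+]\ge[\zeta V^+]^p-Ct^{-1}[\one_{\{6r\le\delta(y)\le7r\}}Q].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Consider an $\eps$-flow and write $P^\pm:=P_{\pm H,\pm K}(\gamma,\xi)$. We choose $H$, then $K$, then $\eps$. For part (b) we set $\zeta:=1$.

\emph{Step 1: the nonlinear term.} Once $\eps$ is small in terms of $H$ and $K$,
\[
|P^\pm|+|\nabla_\xi P^\pm|+\gamma|\partial_\gamma P^\pm|\le Ce^{-|\xi|^2/8},
\]
with $C$ independent of $H$ and $K$. Fix $(t,x)$, and translate and rescale to $x=0$, $r=1$. By \eqref{basic}, Lemma~\ref{add} applies to $y\mapsto\zeta P^\pm$ with $C_1=C_1(d)$. Moreover,
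\[
t\big|[\zeta V^\pm]_+^p-[\zeta P^\pm]_+^p\big|\le Ct[Q]^q[\zeta EQ]\le C\eps[\zeta EQ].
\]
Since $dp/2=1+d/2$, we obtain
\begin{equation}\label{nonlin}
\big|t[\zeta V^\pm]_+^p-[\gamma\zeta^p(P^\pm)_+^p]\big|\le\Lambda\,[\one_{\{\zeta>0\}}EQ],
\end{equation}
where $\Lambda=\Lambda(d)$ does not depend on $H$ or $K$.

\emph{Step 2: the choice of constants.} Put $\mathcal E^\pm:=(\rho+\partial_s-\cL)V^\pm-\gamma(P^\pm)_+^p$. This is the left side of \eqref{resid} for $P^\pm$, plus
\[
(\rho-f(\gamma))P^\pm+(\partial_s\gamma-q\gamma f(\gamma))\partial_\gamma P^\pm\pm(\rho E+\partial_sE)Q\mp E\cL Q .
\]
We have $\partial_\gamma P^\pm=(\psi\pm H)\Gamma+O_{H,K}(\eps Q)$. At regular points, Lemma~\ref{rates} and \eqref{basic} therefore give
\[
\pm\mathcal E^\pm\ge\gamma\chi\big(qH\Gamma-\cL Q-CQ\big)
+\gamma^3\big(qaK\Gamma-\cL Q-C_HQ\big)-C_{H,K}\,\eps EQ .
\]
By \eqref{Q}, we can choose $H\ge|\psi(0)|+1$ so that the first bracket is at least $(\Lambda+1)Q$. We then choose $K$ so that the same holds for the second bracket. For small $\eps$ it follows that
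\begin{equation}\label{defect}
\pm\mathcal E^\pm\ge\Lambda EQ\qquad\text{at regular points.}
\end{equation}

\emph{Step 3: conclusion.} The bound on $|V^\pm-\Gamma|$ is clear. Since $\psi-H\le-1$, there is a polynomial $R(\xi)\ge0$ with
\[
P^+/\Gamma\ge1-\gamma R\ge-\gamma^4R^4,\qquad P^-/\Gamma-1\le-\gamma+\gamma^2R\le\gamma^4R^3 .
\]
For small $\eps$ we have $\gamma^4(R^3+R^4)\Gamma\le\gamma^3Q$, which proves (a). Part (b) follows from \eqref{heat}, \eqref{nonlin} and \eqref{defect}. For (c), the same three relations and $\zeta^p\le\zeta$ give
\[
t\big((\partial_t-\Delta)[\zeta V^+]-[\zeta V^+]^p\big)\ge\big[(\partial_s\zeta)V^+-\Lambda(\one_{\{\zeta>0\}}-\zeta)EQ\big].
\]
The integrand on the right is $O(Q)$, and it vanishes unless $6r\le\delta(y)\le7r$.
\end{proof}

We record the initial value of $v=[\zeta V^+]$, where $\zeta$ is as in (c) or $\zeta=1$. Suppose that the flow starts at $s=-\infty$. Suppose also that, for $\mu$-a.e.\ $y$, we have $\gamma(s,y)\to0$ and eventually $w(s,y)\ge1$ as $s\to-\infty$. Then $0\le\zeta V^+\to\Gamma$, and Fatou's lemma in the variables $(y,\xi)$ gives
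\begin{equation}\label{trace}
\liminf_{\tau\downarrow0}S(t-\tau)v(\tau)\ge S(t)\mu .
\end{equation}

\subsection{A lower bound for the minimal solution}

\begin{lemma}\label{lower}
Let $\mu$ have compact support, on which $\delta\ge\delta_0$ for some $\delta_0\in(0,\infty)$. Suppose that $r_k\le c\delta_0$, that $0<\eta\le c$, and that
\[
\int_{B(y,r_j)}U(t_j)\le\eta\qquad(j\ge k,\ y\in\supp\mu).
\]
Then $X_k\le C\eta$ and $\|U(t_k)\|_1\ge(1-C\eta^q-Cr_k/\delta_0)\,\mu_k(\R^d)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the boundary.} Choose $A_0$ with $2|\xi|\Gamma\le A_0Q$, and put $\varphi:=A_0r/\delta_0$. Then $\Gamma\le\varphi Q$ for $|\xi|\ge\delta_0/(2r)$. By \eqref{Q}, the positive function $t^{-d/2}\varphi Q((x-y)/r)$ is a supersolution of the heat equation. On $B(y,\delta_0/2)$ it therefore dominates the difference between the Gaussian kernel and the Dirichlet kernel of that ball. Hence
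\begin{equation}\label{kernel}
G(t,x,y)\ge t^{-d/2}(\Gamma-\varphi Q)\Big(\frac{x-y}r\Big)\qquad(x\in\Omega,\ y\in\supp\mu).
\end{equation}

\emph{Step 2: induction over scales.} Fix $n>k$, interpolate the measures $\mu^n_j$ by \eqref{reg}, and put $X^n_j:=\sup_x\mu^n_j(B(x,r_j))<\infty$. We prove, for $j=n,\dots,k$, that
\begin{equation}\label{ind}
U(t_j)\ge[\Gamma-\vartheta Q](t_j)\ \text{ in }\Omega,\qquad X^n_j\le C_1\eta,
\qquad\text{where }\vartheta:=C_2\eta^q+A_0r_k/\delta_0 .
\end{equation}
The constants are chosen in the order $C_1,C_2,c$.

For small $\vartheta$, the first inequality implies the second, with $C_1=C_1(d)$. Indeed, integration over $B(y,r_j)$ gives
\[
\eta\ge C^{-1}\mu^n_j(B(y,2r_j))-C\vartheta X^n_j\qquad(y\in\supp\mu),
\]
and the supremum of $\mu^n_j(B(y,2r_j))$ over these $y$ is at least $X^n_j$. For $j=n$ the first inequality follows from \eqref{kernel}.

Suppose that \eqref{ind} holds for the indices $n,\dots,j$, where $j>k$. On $[-n,-j+1]$ we then have an $\eps$-flow with $\eps=C(C_1\eta)^q$, which is small. Put $v:=[V^--\varphi Q]$. By \eqref{heat} and \eqref{Q},
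\[
t(\partial_t-\Delta)[\varphi Q]\ge(\tfrac14-\eps)[\varphi Q],
\qquad\text{while}\qquad t\big([V^-]_+^p-v_+^p\big)\le C\eps[\varphi Q].
\]
Proposition~\ref{barrier}(b) thus gives $v_t-\Delta v\le v_+^p$ between $t_n$ and $t_{j-1}$.

The function $v$ is bounded there, and $v\le[\Gamma-\varphi Q]$. So $v\le0$ outside a compact subset of $\Omega$, and $v(t_n)\le U(t_n)$ by \eqref{kernel}. The maximum principle yields
\[
v(t)\le S(t-t_n)U(t_n)+\int_{t_n}^tS(t-\sigma)v_+^p\dd\sigma .
\]
Subtracting the equation for $U$ where $U$ is finite, and applying Gronwall's inequality to $\sup_\Omega(v-U)_+$, we get $v\le U$. By Proposition~\ref{barrier}(a), this gives \eqref{ind} for $j-1$, with $C_2$ depending only on $d$ and $C_1$.

\emph{Step 3: conclusion.} Since $[\Gamma-\vartheta Q](t_k)\le0$ outside $\Omega$, integration of \eqref{ind} gives $\|U(t_k)\|_1\ge(1-C\vartheta)\mu^n_k(\R^d)$. Now let $n\to\infty$.
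\end{proof}

The lemma also holds without compactness of the support. Apply it to $\mu|_{B(0,R)}$ and let $R\to\infty$, using Lemma~\ref{recl}(a).

\section{Proof of Theorems~\ref{B}, \ref{C} and \ref{A}(b),(c)}

\subsection{Proof of Theorems~\ref{B} and \ref{A}(b)}

Suppose that $X_k\le1$. By Lemma~\ref{recl}(b), $X_j\le C(j-k)^{-1/p}$. So there is $L=L(d)$ such that the interpolation of $(\mu_j)$ is an $\eps_0$-flow on $(-\infty,-k-L]$, and $\gamma\to0$ as $s\to-\infty$. By Proposition~\ref{barrier}(b), \eqref{mp} and \eqref{trace}, $[V^+]$ is a finite supersolution on $(0,t_{k+L})$. Thus $\Ts\ge e^{-L}t_k$, which proves the first inequality.

For the second, let $0<T<\min\{\Ts,\delta_0^2\}$, and fix a small $\eta=\eta(d)$. By Lemma~\ref{small}, there is $L=L(d)$ such that Lemma~\ref{lower}, with $\sqrt T$ in place of $\delta_0$, applies whenever $t_k\le e^{-L}T$. It gives $X_k\le C\eta\le1$. Hence $\cT\ge e^{-L-1}T$.

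Theorem~\ref{A}(b) follows from Theorem~\ref{B}, Lemma~\ref{recl}(b) and Theorem~\ref{A}(a).\qed

\subsection{Proof of Theorem~\ref{C}}

\emph{Step 1: necessity.} Let $u$ be a Brezis--Cazenave solution on $[0,T]$. We show that, for every $c_0\in(0,1]$,
\begin{equation}\label{nec}
\limsup_{k\to\infty}(\cM_kg_k)(\R^d)\le\|u_0\|_1,\qquad g_k:=u_0\one_{\{\delta>c_0r_k\}} .
\end{equation}
The set $u([0,T])$ is compact in $L^1$, so $\sup_{t,y}\int_{B(y,r_k)}u(t)\to0$. Also $U[g_k]\le u$. Fix a large integer $L$, and apply Lemma~\ref{lower} to $g_k$ with index $k+L$ and $\delta_0=c_0r_k$. As $k\to\infty$ we get
\[
X_{k+L}(g_k)\to0,\qquad(\cM_{k+L}g_k)(\R^d)\le\big(1+Ce^{-L/2}/c_0+o(1)\big)\|u_0\|_1 .
\]
By Lemma~\ref{recl}(b), the remaining $L$ steps multiply the mass by $1+o(1)$. Letting $L\to\infty$ proves \eqref{nec}. For $c_0=1$, the weights $W_k$ of $g_k$ and $u_0$ agree on $\Omega_k$, by locality. Hence $\cD(u_0)=0$.

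\emph{Step 2: a flow that stops near the boundary.} Now let $\mu=u_0\dd x$, with $\cD(u_0)$ small. For the rest of this proof, constants may depend on $\Omega$. Put
\[
\eta_j:=\int_{\Omega_j}(W_j-1)u_0+\sup_x\int_{B(x,r_j)}u_0+\int_{\{\delta\le12r_j\}}u_0,
\qquad\eta(t):=\sup_{t_j\le t}\eta_j .
\]
Then $\eta(t)\downarrow\cD(u_0)$ as $t\downarrow0$. We work at times for which $\eta(t)$ is small. For $s=\tau-j$ with $0\le\tau\le1$, define
\[
w(s,y):=\begin{cases}
W_j(y)\,\theta_\tau\big(\mu_j(B(y,r_j))^q\big),&y\in\Omega_{j-1},\\
W_i(y)\,e^{-\eps_0(s+i)},&y\in\Omega_i\setminus\Omega_{i-1},\ i\ge j .
\end{cases}
\]
This is continuous in $s$, and $\nu_{-j}=\mu_j$ on $\Omega_j$. If $y\in\Omega_{j-1}$, then $B(y,r_j)\subset\Omega_j$, so $\mu_j(B(y,r_j))\le\eta_j$. Moreover $\mu_i(\Omega_i\cap\{\delta\le12r_i\})\le\eta_i$, and $7r\le12r_j$. Summing a geometric series in $i$, we obtain
\begin{equation}\label{masses}
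\nu_s(B(x,r))+\nu_s(\{\delta\le7r\})\le C\eta(t),\qquad
\nu_s(\Omega)\le(1+C\eta(t)^q)\|u_0\|_1+C\eta(t).
\end{equation}
Thus $\nu_s$ is an $\eps_0$-flow. Points with $s\notin\Z$ and $\delta(y)\ge6r$ are regular, because then $B(y,r_j/2)\subset\Omega_{j-1}$.

We also have $\gamma(s,y)\to0$ as $s\to-\infty$, for each $y\in\Omega$. Indeed, take $k$ large and a ball $B\subset\Omega_k$ centred at $y$. For $s\le-k$ we have $\nu_s\le\mu_k$ on $B$, and $\mu_k|_B$ is finite and has no atoms. So the contribution of $B$ to $m(s,y)$ tends to $0$. By \eqref{flow}, the contribution of its complement is at most $C_Br$.

By Proposition~\ref{barrier}(c), \eqref{mp} and \eqref{trace}, the function $v:=[\zeta V^+]$ therefore satisfies
\begin{equation}\label{vF}
v(t)+\int_0^tS(t-\sigma)F\dd\sigma\ge S(t)u_0+\int_0^tS(t-\sigma)v^p\dd\sigma,
\qquad F:=Ct^{-1}[\one_{\{\delta\le7r\}}Q].
\end{equation}

\emph{Step 3: absorbing $F$.} If $\Omega=\R^d$, then $F=0$, and we put $z:=0$. If $\Omega$ is bounded and Lipschitz, the boundary H\"older estimate for caloric functions \cite[Chapter~III, \S10]{LSU} gives $\alpha>0$ with
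\[
S(t)1(x)\le C\big(\delta(x)^2/t\big)^{2\alpha}\qquad(0<t\le1).
\]
Since $\delta(x)\le\delta(y)+|x-y|$, \eqref{masses} implies
\[
\|S(t/4)F(\sigma)\|_1=\int_\Omega F(\sigma)\,S(t/4)1\le C\eta(t)\sigma^{-1}(\sigma/t)^{2\alpha}\qquad(\sigma\le t).
\]
For $\sigma\le t/2$ we combine this with the $L^1$--$L^\infty$ estimate for $S$. For $t/2<\sigma<t$ we use $\|F(\sigma)\|_1+\sigma^{d/2}\|F(\sigma)\|_\infty\le C\eta(t)/\sigma$. It follows that
\[
z(t):=\int_0^t(t/\sigma)^\alpha S(t-\sigma)F(\sigma)\dd\sigma
\quad\text{satisfies}\quad\|z(t)\|_1+t^{d/2}\|z(t)\|_\infty\le C\eta(t).
\]
By Tonelli's theorem, $z(t)=\int_0^tS(t-\sigma)(F+\alpha z/\sigma)\dd\sigma$. Since $v+z\le C\eta(t)t^{-d/2}$, for small $\eta(t)$ we have
\[
(v+z)^p\le v^p+p(v+z)^qz\le v^p+\alpha z/t .
\]
Together with \eqref{vF}, this shows that $v+z$ is a supersolution. So $\Ts(u_0)>0$ if $\cD(u_0)\le\eps_\Omega$.

\emph{Step 4: continuity.} The minimal solution satisfies $U\le v+z$. It is therefore locally bounded in $L^1\cap L^\infty$, and hence continuous in $L^1$, for small $t>0$. If $\cD(u_0)=0$, then \eqref{masses} and Proposition~\ref{barrier}(a) give $\limsup_{t\downarrow0}\|U(t)\|_1\le\|u_0\|_1$. Since $U(t)\ge S(t)u_0\to u_0$ in $L^1$, we conclude that $U(t)\to u_0$ in $L^1$.\qed

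\subsection{Proof of Theorem~\ref{A}(c)}

By Theorem~\ref{C}, it suffices to show that $v:=U[\lambda u_0]$ is a Brezis--Cazenave solution whenever $0<T<\Ts(u_0)$ and $0<\lambda<1$. Lemma~\ref{concave} gives $v\le C_\lambda S(t)u_0$, so only continuity at $t=0$ needs proof.

Let $N(t):=v(t)-\lambda S(t)u_0\ge0$ and $h:=S(T)1>0$. Then
\[
\int N(t)h\le\int N(t)\,S(T-t)1=\int_0^t\!\!\int v^p\,S(T-\sigma)1\dd x\dd\sigma\to0\qquad(t\downarrow0),
\]
because the same integral over $(0,T)$ is at most $\|v(T)\|_1$. Hence $\limsup_{t\downarrow0}\|N(t)\|_1\le C_\lambda\int_{\{h<\epsilon\}}u_0$ for every $\epsilon>0$. The right side tends to $0$ with $\epsilon$.\qed

\section{Proof of Theorem~\ref{D} and Corollary~\ref{E}}

\subsection{Proof of Theorem~\ref{D}}

A \emph{bump} with parameters $(m,n,y)$ is the uniform density of small mass $m$ on $B(y,r_n/2)$. By Lemma~\ref{recl}(c), its mass at step $n$ of the recursion is $m(1+O(m^q))\le2m$. By scaling, this mass does not depend on $n$ or $y$. Each later step replaces the total mass $M$ by $M\Theta(M)$. Let $J(m,\epsilon)$ be the number of these later steps needed for the mass to exceed $\epsilon$.

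For small $M$, one step replaces $Y=M^{-q}$ by $Y-qa-qb/Y+O(Y^{-2})$. So $Y/(qa)-\frac b{qa^2}\log Y$ decreases by $1+O(Y^{-2})$. The errors are summable, and therefore
\begin{equation}\label{J}
J(m,\epsilon)=\frac{m^{-q}}{qa}-\frac b{a^2}\log\frac1m+O_\epsilon(1)\qquad(m\to0).
\end{equation}

\begin{proof}[Proof of \textnormal{(a)}]
Lemma~\ref{recl} and \eqref{J} hold for any positive pair $(a',\beta')$, with $b':=\beta'-pa'^2/2$. If this pair differs from $(a,\beta)$, one of the two recursions is slower than the other. More precisely, for any two fixed levels, the difference of the numbers of steps tends to infinity as $m\to0$.

Choose points $y_i$ and strictly increasing integers $k_i$ such that $|y_i-y_l|\ge4r_{k_i}$ for $l\ne i$, and such that all the balls $B(y_i,r_{k_i})$ lie in a compact subset of $\Omega$. Choose bumps $(m_i,n_i,y_i)$ with $n_i>k_i$, whose mass at step $k_i$ is at most $r_{k_i}^d$ for the slow recursion and exceeds $1$ for the fast one. Let $u_0\in L^1$ be their sum.

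For the fast recursion, $X_{k_i}>1$ for all $i$, so (iv) holds by Lemma~\ref{recl}(b).

Consider the slow recursion. The $i$th bump evolves on its own down to step $k_i$. If $x$ lies in this bump and $j\le k_i$, then $B(x,r_j)$ meets only bumps with $k_l\ge j$. As long as each of these has mass at most $2r_{k_l}^d$, the factor applied at $x$ is at most $\Theta(Cr_j^d)$. Fix $k$ with $\prod_{j>k}\Theta(Cr_j^d)\le2$. Downward induction gives $\mu^n_k(\R^d)\le2\sum_lr_{k_l}^d$ for all $n$, so (iv) fails.

The two criteria thus disagree on $u_0$, and by Theorem~\ref{A}(b) the modified one is wrong.
\end{proof}

\begin{proof}[Proof of \textnormal{(b)}]
Fix a small $\epsilon\le\eps_\Omega/3$, and put $m_i:=2^{-i-1}\epsilon$ for $i\ge1$. Choose large integers $k_i$, with $n_i:=k_i+J(m_i,\epsilon)$ and $k_{i+1}\ge n_i+10$. Choose points $y_i$ with $\delta(y_i)=4r_{k_i}$. Let $u_0$ be the sum of the bumps $f_i$ with parameters $(m_i,n_i,y_i)$.

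The bump $f_i$ lies in $\Omega_{k_i}\setminus\Omega_{k_i-1}$. It evolves on its own down to step $k_i$, where its mass lies in $(\epsilon,2\epsilon]$. At every step $k\ge k_{i+1}$ its mass is at most $2m_i$. Hence $\epsilon\le\cD(u_0)\le3\epsilon$, and $\Ts(u_0)>0$ by Theorem~\ref{C}. Since $X_{k_i}>\epsilon$ for all $i$, Lemma~\ref{recl}(b) gives (iv).

Let $\Phi$ be the identity outside the disjoint balls $B(y_i,r_{k_i})$. Inside each of them, let it be radial, equal to the dilation by $e^{-L/2}$ about $y_i$ on $B(y_i,r_{k_i}/2)$, and affine in the radius on the remaining annulus. Then $\Phi$ is bi-Lipschitz and $X_{k_i+L}(\Phi_\#f_i)>\epsilon$. By Lemma~\ref{recl}(b), $\cT(\Phi_\#f_i)\le C_\epsilon e^{-L}t_{k_i}$. Also $\delta\ge3r_{k_i}$ on the support of $\Phi_\#f_i$. For a large integer $L$, Theorem~\ref{B} therefore gives
\[
\Ts(\Phi_\#u_0)\le\Ts(\Phi_\#f_i)\le t_{k_i}\to0 .\qedhere
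\]
\end{proof}

\subsection{Proof of Corollary~\ref{E}}

(a) Lemma~\ref{recl}(d) gives $X_{k+L}(\mu)\le X_k(\mu')$ for some $L$ and all $k$. Apply Theorem~\ref{B}.

(b) Let $\Phi$ and $\Phi^{-1}$ be $e^{L/2}$-Lipschitz, and let $\delta'$ be the distance function of $\Phi(\Omega)$. Suppose that $u_0$ has a Brezis--Cazenave solution. Put $g'_k:=(\Phi_\#u_0)\one_{\{\delta'>r_{k+L}\}}$. Then $(\Phi^{-1})_\#g'_k\le u_0\one_{\{\delta>e^{-L}r_k\}}$. By Lemma~\ref{recl}(d) and \eqref{nec},
\[
\limsup_k(\cM_{k+L}g'_k)(\R^d)\le\|u_0\|_1=\|\Phi_\#u_0\|_1 .
\]
By locality $\cD(\Phi_\#u_0)=0$, and Theorem~\ref{C} applies. The converse is symmetric.

(c) If $\Ts(u_0)>0$, then $M_j:=\mu_{j-2}(B(0,r_j))$ is finite for large $j$. Since $2r_j<r_{j-2}$, the next step multiplies the measure on $B(0,r_j)$ by at least $\Theta(M_j)$. This gives \eqref{scalar}.

Conversely, assume \eqref{scalar}. All indices below are large, and constants may depend on $u_0$. The sequence $M_j$ is nonincreasing, and $M_j\ge m_j$. On $A_i:=\{r_{i+1}\le|x|<r_i\}$ put $\Pi_l(x):=\prod_{l<h\le i}\Theta(M_h)$. Iterating \eqref{scalar} gives
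\begin{equation}\label{Pi}
\int_{B(0,r_l)}\Pi_l\,u_0\le M_l .
\end{equation}
For $x\in A_i$ we have $u_0\le Cr_i^{-d}m_{i-1}$ on $B(x,2r_{i+5})$. By Lemma~\ref{recl}(c), for a large fixed $L$,
\begin{equation}\label{early}
W_{i+5}\le1+Cm_{i-1}^q\le\Theta(M_{i-1})^{L-7}\le\Pi_{i+6-L}\qquad\text{on }A_i .
\end{equation}

We claim that $W^n_j\le\Pi_{j-L}$ on $B(0,r_{j-6})\setminus\{0\}$. This is clear for $j=n$. Assume it for some $j$. If $|x|<r_{j-5}$, then $B(x,r_j)\subset B(0,r_{j-6})$, so \eqref{Pi} gives
\[
W^n_{j-1}(x)\le\Pi_{j-L}(x)\,\Theta(M_{j-L})=\Pi_{j-1-L}(x).
\]
On $A_{j-6}\cup A_{j-7}$ the same bound follows from \eqref{early}. This proves the claim.

Hence $\mu_j(B(0,r_{j-6}))<\infty$ for some $j$. As $u_0$ is bounded away from the origin, Lemma~\ref{recl}(c) gives $W_k\le2$ outside this ball for large $k\ge j$. So $\mu_k(\R^d)<\infty$, and $\Ts(u_0)>0$ by Theorem~\ref{A}(b).\qed

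\end{document}
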